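\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\D{\mathscr D}
\def\Q{\mathcal Q}
\def\Ca{\mathcal C}
\def\B{\mathcal B}
\def\Id{\mathrm{Id}}
\def\rec{\mathrm{BMO}_{\mathrm{rec}}}
\def\prd{\mathrm{BMO}_{\mathrm{prod}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Iterated commutators of Riesz potentials]
{Iterated commutators of Riesz potentials and rectangular BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions $b$ whose iterated commutator with Riesz
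potentials in $k$ independent variables maps $L^p$ into $L^q$,
$1<p<q<\infty$. By a theorem of Lacey, membership in product BMO is
sufficient. We show that the exact condition is rectangular BMO with
exponent $\max(q,p')$, and we give the corresponding characterization
for a pair of $A_{p,q}$ weights. For $k\geq2$ this class is strictly
larger than product BMO, and it changes with $p$. The upper bounds come
from a corona decomposition, resembling that of Cruz-Uribe and Moen, that
can be applied one variable at a time.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the boundedness problem for multiparameter
commutators of the Riesz potentials
\[
I_\alpha f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,
\qquad 0<\alpha<n.
\]
In one parameter the answer is classical.

\begin{theorem}\label{thm:chanillo}
Given $1<p<q<\infty$ with $1/p-1/q=\alpha/n$, the commutator
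$[b,I_\alpha]$ maps $L^p(\R^n)$ into $L^q(\R^n)$ if and only if
$b\in\mathrm{BMO}$.
\end{theorem}

This is due to Chanillo~\cite{Ch}. His proof of necessity restricts the
value of $n-\alpha$, but the restriction can be removed by the method of
Janson~\cite{Ja}; see~\cite{HRS}.

Now let $\R^N=\R^{n_1}\times\dots\times\R^{n_k}$, let $0<\alpha_i<n_i$,
and let $I^i_{\alpha_i}$ be the Riesz potential in the variable
$x_i\in\R^{n_i}$. The iterated commutator
\[
C_b=[\dots[[b,I^1_{\alpha_1}],I^2_{\alpha_2}],\dots,I^k_{\alpha_k}]
\]
is the integral operator with kernel $K(x,y)\Delta b(x,y)$, where
\[
K(x,y)=\prod_{i=1}^k|x_i-y_i|^{\alpha_i-n_i},\qquad
\Delta b(x,y)=\sum_{E\subseteq\{1,\dots,k\}}(-1)^{|E|}b(z^E).
\]
Here $z^E_i=y_i$ if $i\in E$ and $z^E_i=x_i$ if $i\notin E$. If $b$ is
locally integrable, then so is this kernel: in each term integrate first
in the variables that do not occur in $z^E$. Hence $C_bf$ is defined for
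bounded $f$ with compact support, and operator norms always refer to
such $f$. The multiparameter form of the Sobolev relationship is
\begin{equation}\label{eqn:sobolev}
\frac{\alpha_1}{n_1}=\dots=\frac{\alpha_k}{n_k}=\frac1p-\frac1q.
\end{equation}

Lacey~\cite{La} extended one half of Theorem~\ref{thm:chanillo} to this
setting. For one dimensional factors he proved that
\begin{equation}\label{eqn:lacey}
\|C_b\|_{L^p\to L^q}\lesssim\|b\|_{\prd},
\end{equation}
where $\prd$ is the product BMO space of Chang and
Fefferman~\cite{CF1,CF2}. Pan and Sun~\cite{PS} later proved a two
parameter version of~\eqref{eqn:lacey} in all dimensions, with mixed
norms and tensor products of weights. In the other direction, the one
parameter argument controls only the oscillation of $b$ over rectangles,
and Carleson's example~\cite{Ca,Fe} shows that this is weaker than the
product BMO condition. To the best of our knowledge it has remained open
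whether~\eqref{eqn:lacey} can be reversed and, if it cannot, which
symbols give bounded commutators. The parallel problem for singular
integrals is studied in~\cite{FS,FL}, and off the diagonal
in~\cite{AHLMO}.

To state the answer we need some definitions. A rectangle is a product
$R=Q_1\times\dots\times Q_k$ of cubes $Q_i\subset\R^{n_i}$. Let
$\E^i_Q$ denote the average over $Q$ in the variable $x_i$, and set
\[
O_Rb=\prod_{i=1}^k(\Id-\E^i_{Q_i})\,b,\qquad
\|h\|_{s,R}=\Big(\frac1{|R|}\int_R|h|^s\,dx\Big)^{1/s}.
\]
For $1\leq s<\infty$, the rectangular BMO space with exponent $s$ is
defined by
\[
\|b\|_{\rec^s}=\sup_R\|O_Rb\|_{s,R}<\infty.
\]
The John--Nirenberg inequality for product BMO (see~\cite{CF1,CF2})
gives constants $C_s$ such that
\begin{equation}\label{eqn:JN}
\|b\|_{\rec^s}\leq C_s\|b\|_{\prd},\qquad 1\leq s<\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Given $1<p<q<\infty$, suppose that~\eqref{eqn:sobolev} holds, and let
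$r=\max(q,p')$. Then for every locally integrable $b$,
\[
\|C_b\|_{L^p\to L^q}\simeq\|b\|_{\rec^r}.
\]
\end{theorem}

Note that $r>2$, since $1/q+1/p'<1$. When $k=1$ the space $\rec^r$ is
BMO for every $r$, and we recover Theorem~\ref{thm:chanillo}. In more
than one parameter the exponent cannot be changed.

\begin{theorem}\label{thm:examples}
Let $k\geq2$.
\begin{enumerate}
\item Given $r$, $2<r<\infty$, there exists $b\in\rec^r$ that does not
belong to $\rec^s$ for any $s>r$.
\item There exists $b$ that belongs to $\rec^r$ for every $r<\infty$ but
does not belong to $\prd$.
\end{enumerate}
\end{theorem}

Examples of this kind go back to Carleson~\cite{Ca} and
R.~Fefferman~\cite{Fe}, and the dyadic scale of rectangular spaces was
studied by Blasco and Pott~\cite{BP}. We need all rectangles and an exact
exponent, so we give a complete construction. The two theorems together
have the following consequence.

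\begin{corollary}\label{cor:p}
Let $k\geq2$ and $\alpha_i=\theta n_i$, $0<\theta<1$, and consider the
pairs $1<p<q<\infty$ with $1/p-1/q=\theta$. There exists $b\notin\prd$
such that $C_b:L^p\to L^q$ for all of these pairs. There also exists $b$
such that $C_b:L^p\to L^q$ for exactly one of them, namely
$p=2/(1+\theta)$, $q=p'$.
\end{corollary}

In particular, inequality~\eqref{eqn:lacey} cannot be reversed for any
choice of exponents when $k\geq2$.

We will obtain Theorem~\ref{thm:main} as a special case of a result in
which the Sobolev relationship is not assumed.

\begin{theorem}\label{thm:general}
Given $1<p<q<\infty$, let $r=\max(q,p')$, and suppose that
$0<\alpha_i/n_i<\min(1/p,1/q')$ for every $i$. Then for every locally
integrable $b$,
\begin{equation}\label{eqn:general}
\|C_b\|_{L^p\to L^q}\simeq
\sup_R\,\Big(\prod_{i=1}^k|Q_i|^{\frac{\alpha_i}{n_i}+\frac1q-\frac1p}\Big)
\|O_Rb\|_{r,R}.
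\end{equation}
\end{theorem}

\begin{remark}
The lower bound in~\eqref{eqn:general} holds for all $0<\alpha_i<n_i$.
It follows that if $\alpha_i/n_i>\min(1/p,1/q')$ for some $i$, then
$C_b$ is bounded only when it is zero. Indeed, if $R^*$ is obtained from
$R$ by enlarging $Q_i$, then
$\|O_Rb\|_{L^r(R)}\leq2\|O_{R^*}b\|_{L^r(R^*)}$, and the right-hand side
tends to $0$ as the enlarged cube grows.
\end{remark}

Our last result is a two weight theorem in the spirit of
Bloom~\cite{Bl}. For $k=1$ such a characterization is due to Holmes,
Rahm and Spencer~\cite{HRS}. For $k=2$ a sufficient condition is given
in~\cite{PS}. We say that $w\in A_{p,q}$ if
\[
[w]_{A_{p,q}}=\sup_R\|w\|_{q,R}\|w^{-1}\|_{p',R}<\infty,
\]
the supremum being over all rectangles. This is the class that governs
the operator with kernel $K$; see Sawyer and Wang~\cite{SWa}. Given $R$
and $E\subseteq\{1,\dots,k\}$, define
\[
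T_{R,E}f(x)=\chi_R(x)\int_R (O_Rb)(z^E)f(y)\,dy.
\]

\begin{theorem}\label{thm:weights}
Given $1<p<q<\infty$, suppose that~\eqref{eqn:sobolev} holds, and let
$u,v\in A_{p,q}$. Then for every locally integrable $b$,
\[
\|C_b\|_{L^p(v^p)\to L^q(u^q)}\simeq
\sup_R\,\max_E\,|R|^{\frac1p-\frac1q-1}
\|T_{R,E}\|_{L^p(v^p)\to L^q(u^q)}.
\]
\end{theorem}

\begin{remark}\label{rem:rankone}
The operators with $E=\varnothing$ and $E=\{1,\dots,k\}$ have rank one.
Their norms are, respectively,
\[
\|u\,O_Rb\|_{L^q(R)}\|v^{-1}\|_{L^{p'}(R)}\quad\text{and}\quad
\|u\|_{L^q(R)}\|v^{-1}O_Rb\|_{L^{p'}(R)}.
\]
When $k=2$ the other two kernels are $O_Rb(y_1,x_2)$ and
$O_Rb(x_1,y_2)$. Without weights the first two conditions imply the
rest. With weights we do not know a more explicit form of the remaining
conditions. The weights need not be tensor products, but we do not treat
mixed norms.
\end{remark}

Our upper bounds are proved in a form that resembles the argument of Cruz-Uribe and
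Moen~\cite{CM}, which builds on~\cite{LPR}. They pass to finitely many
dyadic grids and group the cubes into coronas on which a fractional
average of a weight is frozen. They then prove exponential decay in each
corona, and use powers larger than one to add up the pieces. Stopping
cubes have no good analogue for rectangles. We avoid this difficulty by
freezing the mass of the test functions, that is, the fractional average
of order $n$ of $|f|^p+|g|^{q'}$. Each corona is then a single chain of
cubes, and the estimate involves only marginals, so it can be iterated
over the variables. No self-improvement of the condition on $b$ is used,
and by Theorem~\ref{thm:examples} none is available.

Several ideas come from earlier work. Sorting by the mass of a test
function in order to exploit $p<q$ is the idea behind the lemma of Christ
and Kiselev~\cite{CK}. The special role of $p<q$ for Riesz potentials was
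found by Gabidzashvili and Kokilashvili (see~\cite{SWh}), and reverse
doubling was applied to dyadic rectangles by Tanaka and
Yabuta~\cite{TY}. The Fourier expansion in our lower bound is
Janson's~\cite{Ja}.

\subsection*{Organization}
Section~\ref{sec:dyadic} contains the corona estimate. In
Section~\ref{sec:proof} we use it to prove Theorems~\ref{thm:main},
\ref{thm:general} and~\ref{thm:weights}. In Section~\ref{sec:examples},
which is independent of the two sections before it, we prove
Theorem~\ref{thm:examples}.

Cubes are half open, with sides parallel to the axes, and $\ell(Q)$ is
the side length of $Q$. Functions may take complex values. We write
\[
\theta=\frac1p-\frac1q,\qquad \gamma_i=\frac{\alpha_i}{n_i},\qquad
\kappa(R)=\prod_{i=1}^k|Q_i|^{\gamma_i-1}.
\]
The constants implied by $\lesssim$ and $\simeq$ may depend on the
dimensions, the exponents and the $A_{p,q}$ constants of the weights.
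They never depend on $b$ or on the test functions.

\section{Dyadic rectangles and coronas}\label{sec:dyadic}

A dyadic grid in $\R^n$ is a family of cubes with side lengths $2^j$,
$j\in\Z$, such that the cubes of each size partition $\R^n$ and any two
cubes are nested or disjoint. We will use the following standard fact;
see~\cite{Le} or \cite[Proposition~2.1]{CM}.

\begin{prop}\label{prop:grids}
There exist $2^n$ dyadic grids in $\R^n$ such that every cube $Q$ is
contained in a cube $\widehat Q$ from one of them with
$\ell(\widehat Q)\leq6\ell(Q)$.
\end{prop}

Fix a dyadic grid $\D_i$ in each $\R^{n_i}$, and let $\D$ be the family
of rectangles whose $i$-th side is in $\D_i$. If $R',R''\in\D$
intersect, then their sides are nested in each variable. The smaller
sides form $R'\cap R''$. We write $R'\vee R''$ for the rectangle formed
by the larger sides, and set
\[
d(R',R'')=\frac{|R'\cap R''|}{|R'\vee R''|}.
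\]
A box is a product $A=A_1\times\dots\times A_k$ of Borel sets. A function
$\nu(A,B)\in[0,\infty]$ of two boxes is called subadditive if it is
finitely subadditive in each of the $2k$ factors when the others are held
fixed.

\begin{prop}\label{prop:corona}
Given $1<p<q<\infty$, $0<\gamma_i<1$ and $\epsilon>0$, let $\phi,\psi$ be
finite Borel measures on $\R^N$ and let $\nu$ be subadditive. Suppose
that
\begin{equation}\label{eqn:hyp}
\kappa(R'\vee R'')\,\nu(A,B)\leq
H\,d(R',R'')^\epsilon\,\psi(A)^{1/q'}\phi(B)^{1/p}
\end{equation}
whenever $R',R''\in\D$ intersect and $A\subseteq R'$, $B\subseteq R''$
are boxes. Then
\[
\sum_{R\in\D}\kappa(R)\,\nu(R,R)\leq
CH\,\psi(\R^N)^{1/q'}\phi(\R^N)^{1/p},
\]
where $C$ depends only on $p,q,\epsilon$, the $\gamma_i$ and the $n_i$.
\end{prop}

\begin{proof}
First let $k=1$, and write $n=n_1$, $\gamma=\gamma_1$. If $\phi$ or
$\psi$ is zero there is nothing to prove, so by homogeneity we may assume
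that both have total mass one. Let $\rho=\phi+\psi$. If $\rho(Q)=0$, then
$\nu(Q,Q)=0$ by~\eqref{eqn:hyp}. It therefore suffices to bound the sum
over an arbitrary finite family $\mathcal F$ of cubes with $\rho(Q)>0$.

We freeze the mass. For each integer $a\geq0$ let
\[
\Q^a=\{Q\in\mathcal F:2^{-a}<\rho(Q)\leq2^{1-a}\},
\]
and let $\Ca^a$ be the set of maximal cubes in $\Q^a$. These cubes are
disjoint and $\rho(\R^n)=2$, so
\begin{equation}\label{eqn:count}
\#\Ca^a\leq2^{a+1}.
\end{equation}
The corona $\Q^a(P)$ of $P\in\Ca^a$ is the set of cubes of $\Q^a$
contained in $P$. It cannot contain two disjoint cubes, since then
$\rho(P)>2^{1-a}$. Hence it is a chain
\[
P=P_0\supsetneq P_1\supsetneq\dots\supsetneq P_J.
\]
Let $A_j=P_j\setminus P_{j+1}$ for $j<J$, and let $A_J=P_J$. By
subadditivity,
\begin{align*}
\sum_{j=0}^J|P_j|^{\gamma-1}\nu(P_j,P_j)
&\leq\sum_{l,m=0}^J\nu(A_l,A_m)\sum_{j\leq\min(l,m)}|P_j|^{\gamma-1}\\
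&\lesssim\sum_{l,m=0}^J|P_{\min(l,m)}|^{\gamma-1}\nu(A_l,A_m),
\end{align*}
where we summed a geometric series, using $\gamma<1$.

Now apply~\eqref{eqn:hyp} with $R'=P_l$ and $R''=P_m$. We have
$d(P_l,P_m)\leq2^{-|l-m|}$ and $1/q'+1/p=1+\theta$. Thus the last sum is
at most
\[
H\sum_{l,m}2^{-\epsilon|l-m|}
\big(\rho(A_l)^{1+\theta}+\rho(A_m)^{1+\theta}\big)
\lesssim H\sum_l\rho(A_l)^{1+\theta}\leq H\rho(P)^{1+\theta}.
\]
If we sum over the coronas and use~\eqref{eqn:count}, we get
\[
\sum_{Q\in\mathcal F}|Q|^{\gamma-1}\nu(Q,Q)
\lesssim H\sum_{a=0}^\infty2^{a+1}2^{(1-a)(1+\theta)}\lesssim H,
\]
because $\theta>0$. This proves the case $k=1$.

\smallskip

Let $k\geq2$, and assume the result for $k-1$ parameters. A bar will
denote objects in the last $k-1$ variables, so that
$\kappa(Q_1\times\bar R)=|Q_1|^{\gamma_1-1}\bar\kappa(\bar R)$. For Borel
sets $A_1,B_1\subseteq\R^{n_1}$ define
\[
\nu_1(A_1,B_1)=\sum_{\bar R\in\bar\D}
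\bar\kappa(\bar R)\,\nu(A_1\times\bar R,B_1\times\bar R).
\]
This function is subadditive. Let $\phi_1,\psi_1$ be the marginals of
$\phi,\psi$ on $\R^{n_1}$.

Suppose that $Q',Q''\in\D_1$ intersect, $A_1\subseteq Q'$ and
$B_1\subseteq Q''$. The function
$(\bar A,\bar B)\mapsto\nu(A_1\times\bar A,B_1\times\bar B)$ and the
measures $\psi(A_1\times\cdot)$, $\phi(B_1\times\cdot)$
satisfy~\eqref{eqn:hyp} in $k-1$ parameters, with constant
$H|Q'\vee Q''|^{1-\gamma_1}d(Q',Q'')^\epsilon$. By the induction
hypothesis,
\[
|Q'\vee Q''|^{\gamma_1-1}\nu_1(A_1,B_1)\lesssim
H\,d(Q',Q'')^\epsilon\,\psi_1(A_1)^{1/q'}\phi_1(B_1)^{1/p}.
\]
So the case $k=1$ applies to $\nu_1$, $\phi_1$ and $\psi_1$, and its
conclusion is the desired inequality.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:general}
and~\ref{thm:weights}}\label{sec:proof}

Fix $1<p<q<\infty$ and $u,v\in A_{p,q}$, and let $w$ be either of these
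weights. Regard $w$ as a function of $x_i$ alone. By the Lebesgue
differentiation theorem, for almost every value of the other variables,
\begin{equation}\label{eqn:slice}
\|w\|_{L^q(Q)}\|w^{-1}\|_{L^{p'}(Q)}\leq[w]_{A_{p,q}}|Q|^{1-\theta}
\end{equation}
for all cubes $Q\subset\R^{n_i}$. This says that $w^q\in A_{1+q/p'}$ and
$w^{-p'}\in A_{1+p'/q}$ in the variable $x_i$, uniformly. By the
$A_\infty$ property of these weights there exists $\delta>0$ such that,
for all cubes $S\subseteq Q$ in $\R^{n_i}$,
\begin{equation}\label{eqn:RD}
\frac{\|w\|_{L^q(S)}}{\|w\|_{L^q(Q)}}
+\frac{\|w^{-1}\|_{L^{p'}(S)}}{\|w^{-1}\|_{L^{p'}(Q)}}
\lesssim\Big(\frac{|S|}{|Q|}\Big)^\delta.
\end{equation}
We fix one $\delta$ that works for both weights and all $i$. If $u=v=1$
we can take $\delta=1/r$, where $r=\max(q,p')$.

All three theorems are contained in the next one, in which operator norms
are taken from $L^p(v^p)$ to $L^q(u^q)$.

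\begin{theorem}\label{thm:local}
If $0<\gamma_i<1$ for every $i$, then for every locally integrable $b$,
\begin{equation}\label{eqn:lower}
\sup_R\,\max_E\,\kappa(R)\|T_{R,E}\|\lesssim\|C_b\|.
\end{equation}
If in addition $\gamma_i<\theta+\delta$ for every $i$, then
\begin{equation}\label{eqn:upper}
\|C_b\|\lesssim\sup_R\,\max_E\,\kappa(R)\|T_{R,E}\|.
\end{equation}
\end{theorem}

Theorem~\ref{thm:weights} is the case $\gamma_i=\theta$. To deduce
Theorem~\ref{thm:general}, let $u=v=1$ and note that
$\theta+1/r=\min(1/p,1/q')$. By H\"older's inequality, the norm of
$T_{R,E}$ is at most the $L^q_xL^{p'}_y$ norm of its kernel, so
\[
\|T_{R,E}\|\leq|R|^{\frac1q+\frac1{p'}}
\Big(\frac1{|R|^2}\int_R\int_R|(O_Rb)(z^E)|^r\,dy\,dx\Big)^{1/r}
=|R|^{1-\theta}\|O_Rb\|_{r,R}.
\]
By Remark~\ref{rem:rankone}, equality holds for one of the two operators
of rank one. This gives~\eqref{eqn:general}. Theorem~\ref{thm:main}
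follows because $\theta<\min(1/p,1/q')$.

\smallskip

We prepare the proof of Theorem~\ref{thm:local} with three lemmas. Let
$X=L^p(v^p)$ and $Y=L^{q'}(u^{-q'})$. From now on $f$, $g$ and $h$ are
bounded functions with compact support; such functions belong to both
spaces. Define
\[
\Gamma(f,g)=\int_{\R^N}\int_{\R^N}\Delta b(x,y)f(y)g(x)\,dy\,dx.
\]
Given a cube $L\subset\R^{n_i}$, let
\[
\Pi^i_Lh(x)=\frac{\chi_L(x_i)}{|L|}\int_{\R^{n_i}}
h(x_1,\dots,x_{i-1},t,x_{i+1},\dots,x_k)\,dt.
\]
Operators in different variables commute, and
$\Pi^i_L\Pi^i_{L'}=\Pi^i_L$. When the other variables are fixed,
$\Delta b$ has the form $\beta(x_i)-\beta(y_i)$. Write this as
$(\beta(x_i)-\beta(t))+(\beta(t)-\beta(y_i))$ and average over $t\in L$.
We obtain the identity
\begin{equation}\label{eqn:cocycle}
\Gamma(f,g)=\Gamma(\Pi^i_Lf,g)+\Gamma(f,\Pi^i_Lg).
\end{equation}
The first lemma bounds the operators that appear here.

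\begin{lemma}\label{lem:transport}
Let $Z$ be $X$ or $Y$, and let $S\subseteq Q$ be cubes in $\R^{n_i}$. If
$h$ vanishes for $x_i\notin Q$, then
\begin{equation}\label{eqn:down}
\|\Pi^i_Sh\|_Z\lesssim
\Big(\frac{|Q|}{|S|}\Big)^{1-\theta-\delta}\|h\|_Z.
\end{equation}
If $h$ vanishes for $x_i\notin S$, then
\begin{equation}\label{eqn:up}
\|\Pi^i_Qh\|_Z\lesssim\Big(\frac{|S|}{|Q|}\Big)^{\delta}\|h\|_Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=X$, and fix all the variables except $x_i$. If $h$ vanishes for
$x_i\notin L'$, then two applications of H\"older's inequality give
\begin{align*}
\|v\,\Pi^i_Lh\|_{L^p(\R^{n_i})}
&\leq|L|^{-1}\|v\|_{L^p(L)}\|v^{-1}\|_{L^{p'}(L')}
\|vh\|_{L^p(\R^{n_i})}\\
&\leq|L|^{\theta-1}\|v\|_{L^q(L)}\|v^{-1}\|_{L^{p'}(L')}
\|vh\|_{L^p(\R^{n_i})}.
\end{align*}
Take $(L,L')=(S,Q)$ or $(Q,S)$. Use~\eqref{eqn:RD} to replace the norm
over $S$ by the norm over $Q$, and then use~\eqref{eqn:slice}.
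Integrating in the other variables gives~\eqref{eqn:down}
and~\eqref{eqn:up}. For $Z=Y$, replace $(p,q,v)$ by $(q',p',u^{-1})$.
This changes neither $\theta$ nor the form of \eqref{eqn:slice}
and~\eqref{eqn:RD}.
\end{proof}

Let $\mathcal N(R)$ be the least constant such that
$|\Gamma(f,g)|\leq\mathcal N(R)\|f\|_X\|g\|_Y$ whenever $f$ and $g$
vanish outside $R$, and let
\[
H=\sup_R\kappa(R)\mathcal N(R).
\]
The second lemma identifies $H$ with the supremum in
Theorem~\ref{thm:local}.

\begin{lemma}\label{lem:components}
For every rectangle $R$, $\mathcal N(R)\simeq\max_E\|T_{R,E}\|$.
\end{lemma}

\begin{proof}
The function $b-O_Rb$ is a sum of functions each of which is independent
of some $x_i$. Hence $\Delta b=\Delta(O_Rb)$, and if $f$ and $g$ vanish
outside $R$, then
\[
\Gamma(f,g)=\sum_F(-1)^{|F|}\int(T_{R,F}f)\,g\,dx.
\]
So $\mathcal N(R)\leq\sum_F\|T_{R,F}\|$.

Conversely, as a function of $y_i\in Q_i$, the kernel of $T_{R,F}$ has
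mean zero if $i\in F$ and is constant if $i\notin F$. Thus, on functions
that vanish outside $R$, the operator $T_{R,F}\Pi^i_{Q_i}$ is $0$ in the
first case and $T_{R,F}$ in the second. Let
\[
P_E=\prod_{i\in E}(\Id-\Pi^i_{Q_i})\prod_{i\notin E}\Pi^i_{Q_i}.
\]
Then $\Gamma(P_Ef,g)=(-1)^{|E|}\int(T_{R,E}f)\,g\,dx$. By
Lemma~\ref{lem:transport}, $\|P_Ef\|_X\lesssim\|f\|_X$. Duality now gives
$\|T_{R,E}\|\lesssim\mathcal N(R)$.
\end{proof}

The third lemma supplies the exponential decay that is needed inside a
corona.

\begin{lemma}\label{lem:decay}
Suppose that $\gamma_i<\theta+\delta$ for every $i$, and let
\[
2\epsilon=\min(\delta,\theta+\delta-\gamma_1,\dots,
\theta+\delta-\gamma_k).
\]
Let $\D$ be a product of dyadic grids, and suppose that $R',R''\in\D$
intersect. If $g$ vanishes outside $R'$ and $f$ vanishes outside $R''$,
then
\[
\kappa(R'\vee R'')\,|\Gamma(f,g)|\lesssim
H\,d(R',R'')^\epsilon\,\|f\|_X\|g\|_Y.
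\]
\end{lemma}

\begin{proof}
Fix $i$. Let $S_i\subseteq Q_i$ be the $i$-th sides of $R'\cap R''$ and
$R'\vee R''$, and let $S_i=L_0\subset L_1\subset\dots\subset L_{m_i}=Q_i$
be all the cubes of $\D_i$ between them. Suppose that $S_i$ is the side
of $R'$; in the other case exchange the roles of $f$ and $g$.
Apply~\eqref{eqn:cocycle} with $L=L_0$, and then apply it repeatedly to
the last term with $L=L_1,L_2,\dots$. This gives
\begin{equation}\label{eqn:telescope}
\Gamma(f,g)=\Gamma(\Pi^i_{L_0}f,g)
+\sum_{j=1}^{m_i}\Gamma(\Pi^i_{L_j}f,\Pi^i_{L_{j-1}}g)
+\Gamma(f,\Pi^i_{Q_i}g).
\end{equation}
In each of these $m_i+2$ terms, both functions vanish for $x_i$ outside a
cube $L$, namely $L=L_0$, $L_j$ or $Q_i$, respectively. Their supports in
the other variables stay within the same cubes as before. By
Lemma~\ref{lem:transport}, the product of their norms is at most a
constant times $\lambda_i(L)\|f\|_X\|g\|_Y$, where
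\[
\lambda_i(L)=\Big(\frac{|Q_i|}{|L|}\Big)^{1-\theta-\delta}
\Big(\frac{|S_i|}{|L|}\Big)^{\delta}.
\]
Moreover,
\begin{equation}\label{eqn:gain}
\Big(\frac{|L|}{|Q_i|}\Big)^{1-\gamma_i}\lambda_i(L)
=\Big(\frac{|L|}{|Q_i|}\Big)^{\theta+\delta-\gamma_i}
\Big(\frac{|S_i|}{|L|}\Big)^{\delta}
\leq\Big(\frac{|S_i|}{|Q_i|}\Big)^{2\epsilon}.
\end{equation}

Now apply~\eqref{eqn:telescope} for $i=1,\dots,k$ in turn. We get
$\prod_i(m_i+2)$ terms. In each of them both functions vanish outside a
single rectangle, with sides $L^{(i)}$ between $S_i$ and $Q_i$. By the
definition of $H$, such a term is bounded by a constant times
\[
H\prod_{i=1}^k|L^{(i)}|^{1-\gamma_i}\lambda_i(L^{(i)})\,\|f\|_X\|g\|_Y.
\]
Therefore, by~\eqref{eqn:gain},
\[
\kappa(R'\vee R'')\,|\Gamma(f,g)|\lesssim
H\prod_{i=1}^k(m_i+2)\Big(\frac{|S_i|}{|Q_i|}\Big)^{2\epsilon}
\|f\|_X\|g\|_Y.
\]
Since $|S_i|/|Q_i|=2^{-n_im_i}$, the lemma follows.
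\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:components} we have to compare $\|C_b\|$ with $H$.
Given $\Phi\in C_c^\infty(\R^N)$ and a rectangle $R$, let
$\Phi_R(z)=\Phi(z_1/\ell(Q_1),\dots,z_k/\ell(Q_k))$. With
$e_\xi(x)=e^{2\pi i\xi\cdot x}$, Fourier inversion gives
\begin{equation}\label{eqn:fourier}
\Phi_R(x-y)=\int_{\R^N}\widehat{\Phi_R}(\xi)\,e_\xi(x)e_{-\xi}(y)\,d\xi,
\qquad\|\widehat{\Phi_R}\|_1=\|\widehat\Phi\|_1.
\end{equation}

We first prove~\eqref{eqn:upper}, and we may assume that $H<\infty$. Fix
$f$ and $g$, and for boxes $A,B$ define
\[
\nu(A,B)=\sup\big\{|\Gamma(f_1,g_1)|:
|f_1|\leq|f|\chi_B,\ |g_1|\leq|g|\chi_A\big\}.
\]
This function is monotone and subadditive. By Lemma~\ref{lem:decay} it
satisfies~\eqref{eqn:hyp}, up to a constant, for the measures
$d\phi=|f|^pv^p\,dx$ and $d\psi=|g|^{q'}u^{-q'}\,dx$. Hence, by
Proposition~\ref{prop:corona}, for every product $\D$ of dyadic grids,
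\begin{equation}\label{eqn:dyadicsum}
\sum_{R\in\D}\kappa(R)\,\nu(R,R)\lesssim H\|f\|_X\|g\|_Y.
\end{equation}

Choose a smooth function $\eta\geq0$, supported in $[1/4,1]$, such that
$\sum_{j\in\Z}\eta(2^{-j}t)=1$ for $t>0$. Let
$\Phi(z)=\prod_i|z_i|^{\alpha_i-n_i}\eta(|z_i|)$, and let $\D^0$ be the
product of the standard dyadic grids. Then almost everywhere
\[
K(x,y)=\sum_{R\in\D^0}\kappa(R)\,\chi_R(x)\,\Phi_R(x-y).
\]
The term indexed by $R$ is non-negative, and it vanishes unless
$y\in3R=3Q_1\times\dots\times3Q_k$. Since $K\Delta b$ is locallyintegrable, we may integrate term by term. By~\eqref{eqn:fourier},
\[
\Big|\int(C_bf)\,g\,dx\Big|\lesssim
\sum_{R\in\D^0}\kappa(R)\,\nu(R,3R).
\]
By Proposition~\ref{prop:grids}, $3R$ is contained in a rectangle
$\widehat R$ from one of $2^N$ products of dyadic grids, whose sides are
at most $18$ times those of $R$. Then
$\kappa(R)\nu(R,3R)\lesssim\kappa(\widehat R)\nu(\widehat R,\widehat R)$,
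and each $\widehat R$ arises from a bounded number of rectangles $R$.
Inequality~\eqref{eqn:dyadicsum} and duality now give
$\|C_b\|\lesssim H$.

\smallskip

To prove~\eqref{eqn:lower}, fix $R$, and let $\widetilde Q_i$ be the
translate of $Q_i$ by $2\ell(Q_i)$ in the first coordinate direction.
Choose $\Psi\in C_c^\infty(\R^N)$ that equals
$\prod_i|z_i|^{n_i-\alpha_i}$ when $1\leq|z_i|\leq3\sqrt{n_i}$ for all
$i$. Call a pair $(f,g)$ separated if, for each $i$, one of the two
functions vanishes for $x_i\notin Q_i$ and the other vanishes for
$x_i\notin\widetilde Q_i$. For such a pair,
$K(x,y)\Psi_R(x-y)=\kappa(R)$ wherever $f(y)g(x)\neq0$. So
by~\eqref{eqn:fourier},
\begin{equation}\label{eqn:separated}
\begin{split}
\kappa(R)\,|\Gamma(f,g)|
&=\Big|\int\widehat{\Psi_R}(\xi)
\int C_b(e_{-\xi}f)\,e_\xi g\,dx\,d\xi\Big|\\
&\lesssim\|C_b\|\,\|f\|_X\|g\|_Y.
\end{split}
\end{equation}

Now suppose that $f$ and $g$ vanish outside $R$.
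Applying~\eqref{eqn:cocycle} in each variable with $L=\widetilde Q_i$
gives
\[
\Gamma(f,g)=\sum_E\Gamma\Big(\prod_{i\in E}\Pi^i_{\widetilde Q_i}f,\
\prod_{i\notin E}\Pi^i_{\widetilde Q_i}g\Big).
\]
Every pair on the right is separated. The cubes $Q_i$ and
$\widetilde Q_i$ lie in a common cube of side length $3\ell(Q_i)$, so
by~\eqref{eqn:down} the norms of the new functions are bounded by
constant multiples of $\|f\|_X$ and $\|g\|_Y$. Hence
\eqref{eqn:separated} yields $\kappa(R)\mathcal N(R)\lesssim\|C_b\|$.
\end{proof}

\section{Rectangular BMO spaces}\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}. Until the last step
we work in $\R\times\R$, with coordinates $(x,y)$, and we write
$\|b\|_{(r)}$ for the norm in $\rec^r$. This norm is invariant under
translations and under separate dilations of the two variables. We will
also use the bound $\|O_Rb\|_{r,R}\leq4\|b\|_{r,R}$.

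Let $\B$ be the set of real Lipschitz functions on $\R^2$ that vanish
outside $[0,1]^2$ and have integral zero on every horizontal and every
vertical line. The main step is the following.

\begin{prop}\label{prop:small}
Given $r$, $2<r<\infty$, and $\epsilon>0$, there exists $b\in\B$ with
$\|b\|_r=1$, $\|b\|_{(r)}\leq2$ and $|\supp b|\leq\epsilon$.
\end{prop}

As in Carleson's construction~\cite{Ca} (see also~\cite{Ta}), we
repeatedly superimpose copies of a function at incomparable scales, so
that overlaps shrink the support. The next lemma describes one step.

\begin{lemma}\label{lem:step}
Given $2<r<\infty$, $b\in\B$ and $\eta>0$, let $z=|\supp b|$. There
exists $B\in\B$ such that
\begin{gather}
\|B\|_2\geq\|b\|_2-\eta,\qquad|\supp B|\leq z-\frac{z^2}4+\eta,
\label{eqn:step1}\\
\|B\|_{(r)}\leq\max\big(\|b\|_{(r)},\|B\|_r\big)+\eta.
\label{eqn:step2}
\end{gather}
\end{lemma}

\begin{proof}
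Fix an integer $L\geq2$ so large that
\[
\tau=4\|b\|_\infty(5/L)^{1/r}<\eta/4,
\]
and let $m=L^2$. Let $h$ be the $\Z^2$-periodic function that equals
$b(Lx,Ly)$ on $[0,1]^2$. For a large integer $\Lambda$ define
\[
b_l(x,y)=\chi_{[0,1]^2}(x,y)\,h(\Lambda^lx,\Lambda^{m+1-l}y),
\qquad B=\sum_{l=1}^mb_l.
\]
Each $b_l$ is a sum of rescaled copies of $b$ with disjoint supports, so
$B\in\B$. Below, $o(1)$ denotes a quantity that tends to $0$ as
$\Lambda\to\infty$, uniformly in everything except $b$, $r$ and $L$.

Consider the image of Lebesgue measure on $[0,1]^2$ under the map
\[
(x,y)\mapsto(\Lambda^lx,\Lambda^{m+1-l}y)_{l=1}^m\in(\R^2/\Z^2)^m.
\]
Each non-trivial character has integral zero against it once $\Lambda$ is
large, so it converges weakly to Haar measure. Thus $(b_1,\dots,b_m)$
converges in distribution to a vector $(X_1,\dots,X_m)$ of bounded,
independent random variables with mean zero and variance $\|b\|_2^2/m$.
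In particular, $\|B\|_2\to\|b\|_2$. The support of $B$ lies in the
preimage of the closed set where at least one of the $m$ components
belongs to $\supp h$. This set has Haar measure
\[
1-(1-z/m)^m\leq1-(1-z/2)^2=z-z^2/4.
\]
Hence~\eqref{eqn:step1} holds for large $\Lambda$. Also, by Jensen's
inequality, a partial sum of the $X_l$ has $L^r$ norm at most that of the
full sum. So for every $F\subseteq\{1,\dots,m\}$,
\begin{equation}\label{eqn:partial}
\Big\|\sum_{l\in F}b_l\Big\|_r\leq\|B\|_r+o(1).
\end{equation}

To prove~\eqref{eqn:step2}, fix $R=I\times J$, and let $s_l=\Lambda^l|I|$
and $t_l=\Lambda^{m+1-l}|J|$. We have three estimates for a single term.

\smallskip

(a) If $\min(s_l,t_l)\leq\Lambda^{-1/2}$, then on $R$ we have
$|O_Rb_l|\leq2L\operatorname{Lip}(b)\Lambda^{-1/2}=o(1)$.

(b) If $\max(s_l,t_l)\geq1/2$, then $\|O_Rb_l\|_{r,R}\leq\tau$. For
suppose that $s_l\geq1/2$. Then $b_l$ vanishes unless
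$\Lambda^lx\in\Z+[0,1/L]$, and this set occupies a proportion at most
$(s_l+2)/(Ls_l)\leq5/L$ of $I$. The case $t_l\geq1/2$ is the same.

(c) If $\max(s_l,t_l)<1/2$, then $R$ meets the support of at most one of
the copies that make up $b_l$, so $\|O_Rb_l\|_{r,R}\leq\|b\|_{(r)}$.

\smallskip

Since $s_l$ increases and $t_l$ decreases with $l$, the indices to which
(a) does not apply form an interval. If it has at most one element, then
\[
\|O_RB\|_{r,R}\leq\|b\|_{(r)}+\tau+o(1).
\]
Otherwise let $l_1<l_2$ be its endpoints. Then $s_l>\Lambda^{1/2}$ for
$l>l_1$ and $t_l>\Lambda^{1/2}$ for $l<l_2$. In particular, (b) applies
to both $l_1$ and $l_2$.

It remains to estimate $G=\sum_{l_1<l<l_2}b_l$, if this sum is not empty.
Each $b_l$ has integral zero in $x$ over every interval
$\Lambda^{-l}[j,j+1]$, $j\in\Z$. So its average in $x$ over $I$ is at
most $2\|b\|_\infty/s_l$ in absolute value, and the same is true in $y$
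with $t_l$ in place of $s_l$. Therefore $O_RG=G+o(1)$. Furthermore, $G$
is the restriction to $[0,1]^2$ of a function that is periodic in each
variable. Its periods are reciprocals of integers, and they are at most
$\Lambda^{-1/2}|I|$ and $\Lambda^{-1/2}|J|$. If we enlarge $I$ and $J$ to
whole numbers of periods and use~\eqref{eqn:partial}, we get
\[
\|G\|_{r,R}\leq(1+\Lambda^{-1/2})^{2/r}\|G\|_r\leq\|B\|_r+o(1).
\]
Hence in this case $\|O_RB\|_{r,R}\leq\|B\|_r+2\tau+o(1)$. As
$2\tau<\eta/2$, inequality~\eqref{eqn:step2} holds for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Start with $B_0\in\B$ such that $\|B_0\|_2=2$; for example, take a
multiple of $\sin(2\pi x)\sin(2\pi y)\chi_{[0,1]^2}$. Given $B_j$, let
$z_j=|\supp B_j|$, and obtain $B_{j+1}$ from Lemma~\ref{lem:step} with
$\eta=\min(2^{-j-1},z_j^2/8)$. Then $\|B_j\|_2\geq1$ and
$0<z_{j+1}\leq z_j-z_j^2/8$, so $z_j\to0$. By H\"older's inequality,
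\[
\|B_j\|_r\geq z_j^{\frac1r-\frac12}\to\infty.
\]
By~\eqref{eqn:step2} and induction,
\[
\|B_j\|_{(r)}\leq
\max\big(\|B_0\|_{(r)},\|B_1\|_r,\dots,\|B_j\|_r\big)+1.
\]
Since $\|B_j\|_r\to\infty$, there are arbitrarily large $j$ for which the
last entry is the maximum. For these $j$ we have
$\|B_j\|_{(r)}\leq2\|B_j\|_r$. Choose one with $z_j\leq\epsilon$ and let
$b=B_j/\|B_j\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Given sequences $r_j>2$ and $\epsilon_j>0$, let $\beta_j$ be the function
from Proposition~\ref{prop:small} for $r_j$ and $\epsilon_j$, and define
\[
\beta(x,y)=\sum_{j=1}^\infty2^{-j}\beta_j(x-2j,y).
\]
On the square $R_j=[2j,2j+1)\times[0,1)$, the function $O_{R_j}\beta$
equals the $j$-th term. So for $s>r_j$, H\"older's inequality gives
\begin{equation}\label{eqn:big}
\|\beta\|_{(s)}\geq2^{-j}\|\beta_j\|_s
\geq2^{-j}\epsilon_j^{\frac1s-\frac1{r_j}}.
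\end{equation}
To pass to $\R^N$, let $x_i^1$ be the first coordinate of $x_i$, and set
\[
b(x)=\beta(x_1^1,x_2^1)\prod_{i=3}^k\operatorname{sgn}(x_i^1).
\]
The function $O_Rb$ factors in the same way. The supremum over cubes of
the $L^s$ mean oscillation of $\operatorname{sgn}(x_i^1)$ lies between
$1$ and $2$. Hence for every $s$,
\[
\|\beta\|_{(s)}\leq\|b\|_{\rec^s}\leq2^{k-2}\|\beta\|_{(s)}.
\]

For (1), take $r_j=r$ and $\epsilon_j=2^{-j^2}$. Then
$\|\beta\|_{(r)}\leq2$ by the triangle inequality, while
by~\eqref{eqn:big}, $\|\beta\|_{(s)}=\infty$ for every $s>r$.

For (2), take $r_j=j+2$. For a fixed $r$, all but finitely many $j$
satisfy $\|\beta_j\|_{(r)}\leq\|\beta_j\|_{(r_j)}\leq2$, and the
remaining $\beta_j$ are bounded. So $b\in\rec^r$ for every $r$. Choose
$\epsilon_j$ so small that the right-hand side of~\eqref{eqn:big}, with
$s=j+3$, is at least $jC_{j+3}$, where $C_s$ is the constant
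in~\eqref{eqn:JN}. Then $\|b\|_{\prd}\geq j$ for every $j$, and so
$b\notin\prd$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
The first claim follows from Theorem~\ref{thm:main} and part (2) of
Theorem~\ref{thm:examples}. For the second, note that
$1/q+1/p'=1-\theta$. Hence $\max(q,p')\geq2/(1-\theta)$, with equality
only when $q=p'$. Now apply Theorem~\ref{thm:main} to the function given
by part (1) with $r=2/(1-\theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLMO}
E.~Airta, T.~Hyt\"onen, K.~Li, H.~Martikainen, and T.~Oikari,
\emph{Off-diagonal estimates for bi-commutators},
Int. Math. Res. Not. IMRN (2022).

\bibitem{BP}
O.~Blasco and S.~Pott, \emph{Dyadic BMO on the bidisk},
Rev. Mat. Iberoamericana \textbf{21} (2005), 483--510.

\bibitem{Bl}
S.~Bloom, \emph{A commutator theorem and weighted BMO},
Trans. Amer. Math. Soc. \textbf{292} (1985), 103--122.

\bibitem{Ca}
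L.~Carleson, \emph{A counterexample for measures bounded on $H^p$ for the
bi-disc}, Mittag-Leffler Report No.~7, 1974.

\bibitem{CF1}
S.-Y.~A. Chang and R.~Fefferman, \emph{A continuous version of duality of
$H^1$ with BMO on the bidisc}, Ann. of Math. (2) \textbf{112} (1980),
179--201.

\bibitem{CF2}
S.-Y.~A. Chang and R.~Fefferman, \emph{Some recent developments in
Fourier analysis and $H^p$-theory on product domains},
Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 1--43.

\bibitem{Ch}
S.~Chanillo, \emph{A note on commutators},
Indiana Univ. Math. J. \textbf{31} (1982), 7--16.

\bibitem{CK}
M.~Christ and A.~Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CM}
D.~Cruz-Uribe and K.~Moen, \emph{One and two weight norm inequalities for
Riesz potentials}, Illinois J. Math. \textbf{57} (2013), 295--323.

\bibitem{Fe}
R.~Fefferman, \emph{Bounded mean oscillation on the polydisk},
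Ann. of Math. (2) \textbf{110} (1979), 395--406.

\bibitem{FL}
S.~H. Ferguson and M.~T. Lacey, \emph{A characterization of product BMO
by commutators}, Acta Math. \textbf{189} (2002), 143--160.

\bibitem{FS}
S.~H. Ferguson and C.~Sadosky, \emph{Characterizations of bounded mean
oscillation on the polydisk in terms of Hankel operators and Carleson
measures}, J. Anal. Math. \textbf{81} (2000), 239--267.

\bibitem{HRS}
I.~Holmes, R.~Rahm, and S.~Spencer, \emph{Commutators with fractional
integral operators}, Studia Math. \textbf{233} (2016), 279--291.

\bibitem{Ja}
S.~Janson, \emph{Mean oscillation and commutators of singular integral
operators}, Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{La}
M.~T. Lacey, \emph{Commutators with Riesz potentials in one and several
parameters}, Hokkaido Math. J. \textbf{36} (2007), 175--191.

\bibitem{LPR}
M.~T. Lacey, S.~Petermichl, and M.~C. Reguera, \emph{Sharp $A_2$
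inequality for Haar shift operators}, Math. Ann. \textbf{348} (2010),
127--141.

\bibitem{Le}
A.~K. Lerner, \emph{On an estimate of Calder\'on--Zygmund operators by
dyadic positive operators}, J. Anal. Math. \textbf{121} (2013), 141--161.

\bibitem{PS}
J.~Pan and W.~Sun, \emph{Bloom type inequality: the off-diagonal case},
Results Math. \textbf{78} (2023).

\bibitem{SWa}
E.~T. Sawyer and Z.~Wang, \emph{Weighted inequalities for product
fractional integrals}, arXiv:1702.03870.

\bibitem{SWh}
E.~T. Sawyer and R.~L. Wheeden, \emph{Weighted inequalities for
fractional integrals on Euclidean and homogeneous spaces},
Amer. J. Math. \textbf{114} (1992), 813--874.

\bibitem{TY}
H.~Tanaka and K.~Yabuta, \emph{The $n$-linear embedding theorem for
dyadic rectangles}, arXiv:1710.08059.

\bibitem{Ta}
T.~Tao, \emph{Dyadic product $H^1$, BMO, and Carleson's counterexample},
unpublished notes.

\end{thebibliography}

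\end{document}
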